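\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textsc{A short proof that property $(T)$ passes to non-commutative $L_p$-spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olivier proved that relative property $(T)$ implies relative property $(T_{L_p(\M)})$ for every von Neumann algebra $\M$ and every $1<p<\infty$. We give a short proof, with an explicit constant, from the basic properties of Haagerup's spaces. Harnack's inequality replaces Raynaud's theorem on the Mazur map, and a commutator identity replaces Sherman's theorem on isometries.
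\end{abstract}

\section{\textsc{Introduction}}

Kazhdan's property $(T)$ is a spectral gap condition on the unitary representations of a topological group $G$ (see \cite{BHV}). Bader, Furman, Gelander and Monod \cite{BFGM} formulated it for an arbitrary Banach space $B$. We begin with the two definitions.

Banach spaces and linear maps are complex. We write $O(B)$ for the group of surjective linear isometries of $B$. A \emph{representation} of $G$ on $B$ is a homomorphism $\rho:G\to O(B)$ with continuous orbit maps, and $B^{\rho(H)}$ is the space of vectors fixed by a subgroup $H$. For $Q\subset G$ and $\epsilon>0$, a vector $x$ is \emph{$(Q,\epsilon)$-invariant} if $\sup_{g\in Q}\|\rho(g)x-x\|<\epsilon\|x\|$.

\begin{df}
Let $H$ be a closed subgroup of $G$. A \emph{Kazhdan pair} for $(G,H)$ consists of a compact set $Q\subset G$ and a number $\epsilon>0$ such that every unitary representation of $G$ with a $(Q,\epsilon)$-invariant vector has a non-zero vector fixed by $H$. If one exists, $(G,H)$ has \emph{relative property $(T)$}.
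\end{df}

\begin{df}
Suppose also that $H$ is normal, so that each representation $\rho$ of $G$ on $B$ induces a representation $\rho'$ on $B/B^{\rho(H)}$. Then $(G,H)$ has \emph{relative property $(T_B)$} if for each $\rho$ there are a compact set $Q$ and $\epsilon>0$ such that $\rho'$ has no $(Q,\epsilon)$-invariant vector.
\end{df}

That $(T)$ implies $(T_B)$ was shown in \cite{BFGM} for $B=L^p(\mu)$. Puschnigg \cite{Pu} adapted the argument to the Schatten classes, and Olivier \cite[Theorem 1.3]{Ol} to the Haagerup spaces $L_p(\M)$ of all von Neumann algebras. We prove Olivier's theorem in the following form. Throughout, $1<p<\infty$, $p'$ is the conjugate exponent, and
$$C_p=\cot\frac{\pi}{2\max(p,p')}\ \geq 1 .$$

\begin{thm}\label{main}
Let $H$ be a closed normal subgroup of a topological group $G$, and let $(Q,\epsilon)$ be a Kazhdan pair for $(G,H)$. Let $\M$ be any von Neumann algebra and $\rho$ a representation of $G$ on $B=L_p(\M)$. Then
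$$\sup_{g\in Q}\|\rho'(g)v-v\|\ \geq\ \frac{\epsilon^2}{2C_p^2}\,\|v\|\qquad\text{for all }v\in B/B^{\rho(H)}.$$
In particular, relative property $(T)$ implies relative property $(T_{L_p(\M)})$.
\end{thm}

As in \cite{BFGM,Pu,Ol}, we move $\rho$ to $L_2(\M)$ by the Mazur map. One has to show that the new action is linear, and that its spectral gap can be carried back. In \cite{Ol}, the first point rests on Sherman's classification of the isometries of $L_p(\M)$ \cite{Sh} and on Watanabe's extension of Jordan isomorphisms \cite{Wa}. Sherman's theorem in turn needs the equality case of the non-commutative Clarkson inequality and a long analysis of the corners $eL_p(\M)f$. The second point rests on the invariant complements of \cite{BFGM} and on Raynaud's theorem \cite{Ra} that the Mazur map is uniformly continuous on spheres. Ricard \cite{Ri} later obtained H\"older estimates for this map, using operator inequalities and Haagerup's reduction method.

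None of these results is used here. For the second point, we apply Harnack's inequality to one scalar function (Lemma \ref{harnack}). The resulting estimate applies directly to the quotient norm, so no complement is needed. For the first point, we show that a Hermitian operator $T$ on $L_p(\M)$, $p\neq2$, satisfies $[[T,\ell_a],r_b]=0$ for all left and right multiplications $\ell_a$, $r_b$. The Leibniz rule then gives the form of the isometries, which amounts to a short proof of Sherman's theorem for $O(L_p(\M))$.

Both steps have antecedents. Complex interpolation was used to construct uniform homeomorphisms of spheres by Daher \cite{Da} and, independently, by Kalton. The study of isometries through Hermitian operators is Lumer's method \cite{Lu}. It was applied to ideals of compact operators by Sourour \cite{So}, who separated left from right multiplications by looking at squares, and to semifinite algebras by Huang and Sukochev \cite{HS}. To our knowledge, the use of Harnack's inequality and the double commutator argument, which needs no trace on $\M$, are new in this setting.

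Section 2 contains the inequality for the Mazur map. In Section 3 we transfer representations from $L_p(\M)$ to $L_2(\M)$, and in Section 4 we deduce Theorem \ref{main}.

\section{\textsc{An inequality for the Mazur map}}

Let $\N$ be the crossed product of $\M$ by the modular group $\sigma$ of a faithful normal semifinite weight. It carries the dual action $\theta$ of $\mathbb{R}$ and a canonical trace $\tau$. For $1\leq q\leq\infty$, the space $L_q=L_q(\M)$ consists of the $\tau$-measurable operators $x$ with $\theta_s(x)=e^{-s/q}x$ for all $s$. One has $L_\infty=\M$ and $L_1\cong\M_*$, and $\Tr$ is the functional on $L_1$ given by evaluation at $1$. If $q<\infty$ and $x=u|x|$ is the polar decomposition of $x\in L_q$, then $u\in\M$ and $\|x\|_q^q=\|x^*\|_q^q=\Tr(|x|^q)$.

We use three facts from the foundations of the theory, all proved in \cite[Chapter II]{Te}; see also \cite{Hi}.
\begin{itemize}
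\item[(a)] H\"older's inequality holds. For $1\leq q<\infty$, the pairing $\Tr(xy)=\Tr(yx)$ identifies $L_{q'}$ isometrically with the dual of $L_q$.
\item[(b)] For positive $h,k\in L_1$, the map $\zeta\mapsto h^\zeta k^{1-\zeta}$ is holomorphic from the strip $0<\re\zeta<1$ to $L_1$. (It is holomorphic for the measure topology, which on $L_1$ is the norm topology.)
\item[(c)] The construction depends only on the algebra. That is, a $*$-isomorphism $\alpha:\M_1\to\M_2$ extends to a $*$-isomorphism $\tilde\alpha$ of the algebras of $\tau$-measurable operators, which respects polar decompositions and powers and maps each $L_q(\M_1)$ isometrically onto $L_q(\M_2)$.
\end{itemize}

\begin{df}
For $1\leq q<\infty$, the \emph{Mazur map} $M_{p,q}:L_p\to L_q$ sends $x=u|x|$ to $u|x|^{p/q}=|x^*|^{p/q}u$. For $x,y\in L_p$ we put
$$\langle x,y\rangle_p=\Tr\big(x\,M_{p,p'}(y)^*\big).$$
\end{df}

By uniqueness of the polar decomposition, $M_{p,q}$ is a bijection with inverse $M_{q,p}$, and it maps the unit sphere onto the unit sphere. Hence, by (a), the functionals of norm one on $L_p$ are exactly the $\langle\cdot,y\rangle_p$ with $\|y\|_p=1$. Also $\langle x,x\rangle_p=\|x\|_p^p$, and $\langle\cdot,\cdot\rangle_2$ is the inner product of $L_2$. From now on we abbreviate $M_{p,2}(x)$ to $\hat x$.

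\begin{lem}\label{harnack}
For unit vectors $x,y\in L_p$,
$$C_p^{-1}\big(1-\re\langle x,y\rangle_p\big)\ \leq\ \tfrac12\|\hat x-\hat y\|_2^2\ \leq\ C_p\big(1-\re\langle x,y\rangle_p\big).$$
\end{lem}

\begin{proof}
Write the polar decompositions as $x=uh^{1/p}$ and $y=vk^{1/p}$, where $h,k$ are positive unit vectors of $L_1$. By (b), the function
$$F(\zeta)=\Tr(uh^\zeta k^{1-\zeta}v^*)$$
is holomorphic on the strip $0<\re\zeta<1$. For $\zeta=t+is$ we have $h^\zeta k^{1-\zeta}=h^t(h^{is}k^{-is})k^{1-t}$, with imaginary powers taken on the supports. The middle factor is a $\theta$-invariant contraction, so it lies in $\M$, and H\"older's inequality gives $|F|\leq1$.

Thus $1-\re F$ is a non-negative harmonic function. Its value at $1/p$ is $1-\re\langle x,y\rangle_p$, and its value at $1/2$ is $1-\re\langle\hat x,\hat y\rangle_2=\frac12\|\hat x-\hat y\|_2^2$. The map $\zeta\mapsto\tan\big(\frac\pi2(\zeta-\frac12)\big)$ takes the strip conformally onto the unit disc. It sends $1/2$ to $0$ and $1/p$ to a point of modulus $r=\tan\big(\frac\pi2|\frac1p-\frac12|\big)$. By Harnack's inequality, each of the two values is at most $\frac{1+r}{1-r}=C_p$ times the other.
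\end{proof}

The lemma contains the well-known smoothness of $L_p$, with its usual consequence for isometries (compare \cite[Section 3]{Sh}).

\begin{cor}\label{smooth}
If $\|x\|_p=1$, then $\langle\cdot,x\rangle_p$ is the only functional of norm one taking the value $1$ at $x$. Consequently $\langle\cdot,\cdot\rangle_p$ is determined by the norm, and $\langle Ux,Uy\rangle_p=\langle x,y\rangle_p$ for all $U\in O(L_p)$ and $x,y\in L_p$.
\end{cor}

\begin{proof}
If $\|y\|_p=1$ and $\langle x,y\rangle_p=1$, then $\hat x=\hat y$ by Lemma \ref{harnack}, so $x=y$. The rest follows because $\langle\cdot,ty\rangle_p=t^{p-1}\langle\cdot,y\rangle_p$ for $t\geq0$.
\end{proof}

\section{\textsc{From representations on $L_p(\M)$ to unitary representations}}

For $a\in\M$, define operators on $L_p$ by $\ell_ax=ax$ and $r_ax=xa$. Let $\cL$ and $\cR$ be the algebras of all $\ell_a$ and of all $r_a$. The first lemma is due to Terp \cite{Te}; see also \cite[Section 1]{JS}, where the same kind of factorization is used. We include a proof.

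\begin{lem}\label{commutant}
A bounded operator $T$ on $L_p$ that commutes with $\cR$ equals $\ell_a$ for a unique $a\in\M$, and $\|a\|\leq\|T\|$. The same holds with left and right exchanged.
\end{lem}

\begin{proof}
Suppose that $\sum x_iy_i=0$ for finitely many $x_i\in L_p$ and $y_i\in L_{p'}$. Let $h=(\sum x_ix_i^*)^{1/2}\in L_p$, with support $e$. Since $x_ix_i^*\leq h^2$, there is a unique $c_i\in e\N$ with $x_i=hc_i$. By uniqueness $c_i$ is $\theta$-invariant, so $c_i\in\M$. From $h\sum c_iy_i=0$ we get $\sum c_iy_i=0$, and hence $\sum T(x_i)y_i=T(h)\sum c_iy_i=0$.

By polar decomposition, every element of $L_1$ is a product $xy$ with $\|xy\|_1=\|x\|_p\|y\|_{p'}$. So $xy\mapsto\Tr(T(x)y)$ is a well-defined linear functional on $L_1$, of norm at most $\|T\|$. By (a) it equals $\Tr(a\,\cdot)$ for a unique $a\in\M$, and this equality says that $T=\ell_a$. For the last assertion, consider $x\mapsto T(x^*)^*$.
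\end{proof}

A bounded operator $T$ on $L_p$ is \emph{Hermitian} if $\langle Tx,x\rangle_p$ is real for all $x$. By Corollary \ref{smooth}, this property is preserved under conjugation by $O(L_p)$. Since $\langle ax,x\rangle_p=\Tr(a|x^*|^p)$, the operator $\ell_a$ is Hermitian if and only if $a=a^*$.

The next lemma is the only place where $p\neq2$ matters. The first half of its proof is a classical computation, whose tracial versions are in \cite{So,HS}.

\begin{lem}\label{hermitian}
If $p\neq2$ and $T$ is Hermitian, then $[[T,\ell_a],r_b]=0$ for all $a,b\in\M$.
\end{lem}

\begin{proof}
Let $e,f\in\M$ be projections, $x\in eL_pf$ and $y\in(1-e)L_p(1-f)$. The left supports of $x$ and $y$ are orthogonal, and so are their right supports. Hence, for $t>0$ and $|\omega|=1$,
$$M_{p,p'}(x+t\omega y)=M_{p,p'}(x)+t^{p-1}\omega M_{p,p'}(y).$$
Taking the imaginary part of $\langle T(x+t\omega y),x+t\omega y\rangle_p$, we find
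$$t\,\im\big(\omega\langle Ty,x\rangle_p\big)+t^{p-1}\im\big(\bar\omega\langle Tx,y\rangle_p\big)=0.$$
The functions $t$ and $t^{p-1}$ are linearly independent and $\omega$ is arbitrary, so $\langle Tx,y\rangle_p=0$. As $y$ varies, $M_{p,p'}(y)$ runs through $(1-e)L_{p'}(1-f)$. Therefore
\begin{equation}\label{corner}
\ell_{1-e}\,r_{1-f}\,T\,\ell_e\,r_f=0\qquad\text{for all projections }e,f\in\M.
\end{equation}

For an idempotent $P$ and any operator $S$, one has $[S,P]=(1-P)SP-PS(1-P)$. Applying this twice writes $[[T,\ell_e],r_f]$ as a signed sum of four terms of the form \eqref{corner}, so it vanishes. The lemma follows, since the projections span a norm dense subspace of $\M$.
\end{proof}

For a central projection $z\in\M$, put $\cL_z=\{\ell_{za}+r_{(1-z)a}\ :\ a\in\M\}$.

\begin{lem}\label{split}
If $p\neq2$, every algebra $\cA$ of operators on $L_p$ that is linearly spanned by Hermitian operators is contained in some $\cL_z$.
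\end{lem}

\begin{proof}
For $S\in\cA$ we have $[[S,r_b],\ell_a]=[[S,\ell_a],r_b]=0$ by Lemma \ref{hermitian}. So Lemma \ref{commutant} provides maps $\delta_S,\gamma_S:\M\to\M$ with
$$[S,\ell_a]=\ell_{\delta_S(a)},\qquad [S,r_b]=r_{\gamma_S(b)}.$$
For $S,T\in\cA$, the Leibniz rule gives
$$0=[[ST,\ell_a],r_b]=[S,\ell_a][T,r_b]+[S,r_b][T,\ell_a],$$
that is,
\begin{equation}\label{leibniz}
\delta_S(a)\,x\,\gamma_T(b)+\delta_T(a)\,x\,\gamma_S(b)=0\qquad(a,b\in\M,\ x\in L_p).
\end{equation}
The elements $c\in\M$ such that $c\,x\,\gamma_S(b)=0$ for all $x$ and $b$ form a weak$^*$ closed two-sided ideal. Write it as $z_S\M$, with $z_S$ a central projection. Then $z_S\gamma_S=0$, and \eqref{leibniz} with $T=S$ gives $z_S\delta_S=\delta_S$. Multiplying \eqref{leibniz} by $z_S$ therefore leaves $\delta_S(a)\,x\,\gamma_T(b)=0$. This means that $z_T\delta_S=\delta_S$ for all $S,T\in\cA$.

Let $z=\inf_{T\in\cA}z_T$. For every $S\in\cA$ we now have $z\gamma_S=0$ and $(1-z)\delta_S=0$. So $\ell_zS$ commutes with $\cR$, and $\ell_{1-z}S$ commutes with $\cL$. By Lemma \ref{commutant}, $\ell_zS=\ell_c$ and $\ell_{1-z}S=r_d$ for some $c,d\in\M$. Thus $S=\ell_{zc}+r_{(1-z)d}\in\cL_z$.
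\end{proof}

The algebra $\cL_z$ is itself an algebra of left multiplications. To see this, note that reversing the product of $\M$ reverses that of $\N$ and leaves $\theta$, $\tau$ and $\Tr$ unchanged.\footnote{If $\M$ acts on $\mathcal{H}$, let $\M^{\rm op}$ act on $\overline{\mathcal{H}}$ by $a\mapsto\overline{a^*}$. The same weight on $\M^{\rm op}$ has modular group $\sigma_{-t}$. Put $(\Gamma\xi)(t)=\overline{\xi(-t)}$ for $\xi\in L^2(\mathbb{R},\mathcal{H})$. Then $x\mapsto\Gamma x^*\Gamma^{-1}$ is a $*$-anti-isomorphism between the two crossed products, which matches the copies of each $a\in\M$ and of each translation $\lambda_s$. Hence it respects the dual action, the dual weights and the trace.} Let
$$\M_z=z\M\oplus\big((1-z)\M\big)^{\rm op}$$
be $\M$ with its product reversed on the second summand. Then $L_q(\M_z)=L_q(\M)$ as Banach spaces for every $q$. The Mazur maps are the same, because $u|x|^{p/q}=|x^*|^{p/q}u$, and $\cL_z$ is the algebra of left multiplications by $\M_z$. In particular $\cL_z$ is spanned by its Hermitian elements, which correspond to the self-adjoint elements of $\M_z$.

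\begin{prp}\label{linear}
For every $U\in O(L_p)$, the map $\hat x\mapsto\widehat{Ux}$ is a unitary operator on $L_2$.
\end{prp}

\begin{proof}
We may assume that $p\neq2$. Two applications of Lemma \ref{split} give central projections $z,z'$ with $U\cL U^{-1}\subset\cL_z$ and $U^{-1}\cL_zU\subset\cL_{z'}$. Thus
$$\cL\ \subset\ U^{-1}\cL_zU\ \subset\ \cL_{z'}.$$
For $a\in(1-z')\M$, the inclusion $\cL\subset\cL_{z'}$ shows that $\ell_a\in\cR$. So $\ell_a$ commutes with $\cL$, and $a$ is central. Hence $\cL_{z'}=\cL$, and therefore $U\cL U^{-1}=\cL_z$.

Conjugation by $U$ thus defines an algebra isomorphism $\alpha:\M\to\M_z$. It is a $*$-isomorphism, since Hermitian operators go to Hermitian operators. With $\tilde\alpha$ as in (c), the isometry $\tilde\alpha^{-1}U\in O(L_p)$ commutes with $\cL$. By Lemma \ref{commutant}, applied to this isometry and to its inverse, it equals $r_w$ for an invertible $w\in\M$ with $\|w\|\leq1$ and $\|w^{-1}\|\leq1$. So $w$ is unitary, and
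$$Ux=\tilde\alpha(xw)\qquad(x\in L_p).$$
If $x=u|x|$, the polar decomposition of $xw$ is $(uw)(w^*|x|w)$. Hence $\widehat{Ux}=\tilde\alpha(\hat xw)$, and $\xi\mapsto\tilde\alpha(\xi w)$ is a linear isometry of $L_2(\M)$ onto $L_2(\M_z)=L_2(\M)$.
\end{proof}

\begin{cor}\label{rep}
Let $\rho$ be a representation of $G$ on $L_p$. Then $V(g)\hat x=\widehat{\rho(g)x}$ defines a unitary representation $V$ of $G$ on $L_2$, and for every unit vector $x\in L_p$,
\begin{equation}\label{move}
\|V(g)\hat x-\hat x\|_2^2\ \leq\ 2C_p\,\re\langle x-\rho(g)x,\,x\rangle_p .
\end{equation}
\end{cor}

\begin{proof}
The map $V$ is a homomorphism because it is conjugate to $\rho$, and each $V(g)$ is unitary by Proposition \ref{linear}. Inequality \eqref{move} is the upper bound of Lemma \ref{harnack} for the vectors $\rho(g)x$ and $x$. Its right-hand side is at most $2C_p\|x-\rho(g)x\|_p$, so the orbit maps of $V$ are continuous at the identity, and hence everywhere.
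\end{proof}

\section{\textsc{Proof of Theorem \ref{main}}}

We may assume that $\|v\|=1$. Since $B=L_p$ is reflexive by (a), the class $v$ has a representative $x$ with $\|x\|_p=1$. By the Hahn--Banach theorem, some functional of norm one vanishes on $B^{\rho(H)}$ and takes the value $1$ at $x$. By Corollary \ref{smooth}, this functional is $\langle\cdot,x\rangle_p$. So $\langle\cdot,x\rangle_p$ descends to a functional of norm one on the quotient, and \eqref{move} gives
\begin{equation}\label{upper}
\|V(g)\hat x-\hat x\|_2^2\ \leq\ 2C_p\,\|\rho'(g)v-v\|\qquad(g\in G).
\end{equation}

Let $P$ be the orthogonal projection of $L_2$ onto $L_2^{V(H)}$, and put $\xi=\hat x-P\hat x$. Every unit vector of $L_2^{V(H)}$ is of the form $\hat y$, with $y$ a unit vector of $B^{\rho(H)}$. For such $y$ we have $\langle y,x\rangle_p=0$, so the lower bound of Lemma \ref{harnack} reads $\re\langle\hat y,\hat x\rangle_2\leq1-C_p^{-1}$. Hence $\|P\hat x\|_2\leq1-C_p^{-1}$, and
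\begin{equation}\label{lower}
\|\xi\|_2^2=1-\|P\hat x\|_2^2\ \geq\ C_p^{-1}.
\end{equation}

Since $H$ is normal, $P$ commutes with $V(G)$. The restriction of $V$ to $\ker P$ has no non-zero vector fixed by $H$, so $\xi$ is not $(Q,\epsilon)$-invariant. Together with \eqref{lower} and \eqref{upper}, this gives
$$\frac{\epsilon^2}{C_p}\ \leq\ \sup_{g\in Q}\|V(g)\xi-\xi\|_2^2\ \leq\ \sup_{g\in Q}\|V(g)\hat x-\hat x\|_2^2\ \leq\ 2C_p\sup_{g\in Q}\|\rho'(g)v-v\|,$$
which proves the theorem. \qed

\begin{rem}
The hypothesis was used only for the restriction of $V$ to $\ker P$, and the set $Q$ never changed. Taking $G=L\ltimes H$ and $Q\subset L$, we therefore also obtain the version for strong relative property $(T)$ \cite[Theorem 5.2]{Ol}. From that version Olivier deduces, by the arguments of \cite{BFGM}, the fixed point property $(F_{L_p(\M)})$ for higher rank groups and their lattices.
\end{rem}

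\end{document}
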